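\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}

\begin{document}

\title[Short proofs of the Tossici--Vistoli bounds]{Short proofs of the Tossici--Vistoli bounds\\on essential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
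Tossici and Vistoli showed that a group scheme $G$ of finite type over a field has essential dimension at least $\dim \lie G - \dim G$, and at most $n$ when $G$ is trigonalizable of order $p^{n}$ in characteristic~$p$. We give short proofs of both theorems, in their original generality. The lower bound comes from a surjection of modules of differentials. For the upper bound we normalize a coset of triangular matrices one entry at a time, and the only cohomological input is Hilbert's Theorem~90.
\end{abstract}

\maketitle

\section{Introduction}

Essential dimension counts the parameters needed to write down a torsor. It was defined for finite groups by Buhler and Reichstein (\cite{BR}), for algebraic groups by Reichstein (\cite{Re}), and for functors by Merkurjev (see \cite{BF}). In characteristic $p$, finite $p$-groups were treated by Ledet (\cite{Le}). The study of non-smooth group schemes began with Tossici and Vistoli (\cite{TV}), who proved a lower and an upper bound. Later work includes that of T\^an on smooth unipotent groups (\cite{Tan}) and that of Fakhruddin on finite group schemes of essential dimension one (\cite{Fa}). Our aim is to give simpler proofs of the two bounds of \cite{TV}.

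Throughout, $k$ is a field, group schemes are of finite type over $k$, and subgroup schemes are closed. Torsors are taken in the fppf topology. As in \cite{TV}, they are allowed to be algebraic spaces; those under affine group schemes over a field are always schemes. We call a torsor \emph{reduced} when its total space is reduced.

\begin{definition}
Let $P$ be a $G$-torsor over a field $K \supseteq k$. We say that $P$ \emph{descends} to an intermediate field $L$ if $P \simeq Q_{K}$ for some $G$-torsor $Q$ over $L$. The least value of $\trdeg_{k} L$ for such $L$ is written $\ed_{k} P$. The least value of $\ed_{k} P_{K'}$, for $K'/K$ finite of degree not divisible by $p$, is written $\ed_{k}(P;p)$. Taking suprema over all $K$ and $P$ gives the \emph{essential dimension} $\ed_{k} G$ and the \emph{essential dimension at $p$}, $\ed_{k}(G;p)$.
\end{definition}

Thus $\ed_{k}(G;p) \leq \ed_{k} G$. Here is the lower bound.

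\begin{theorem}[{\cite[Theorem~1.2]{TV}}]\label{thm1}
If $k$ has characteristic $p \geq 0$, every group scheme $G$ of finite type over $k$, affine or not, satisfies
\[
\ed_{k}(G;p) \geq \dim_{k} \lie G - \dim G.
\]
\end{theorem}

The upper bound concerns the following class. Recall that an affine group scheme is unipotent exactly when each of its nonzero representations has a nonzero fixed vector (\cite[IV \S 2, 2.5]{DG}).

\begin{definition}
An affine group scheme $G$ is \emph{trigonalizable} if it is an extension $1 \to U \to G \to D \to 1$ with $U$ unipotent and $D$ diagonalizable.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{TV}}]\label{thm2}
If $k$ has characteristic $p > 0$, every finite trigonalizable group scheme $G$ of order $p^{n}$ over $k$ satisfies $\ed_{k} G \leq n$.
\end{theorem}

In \cite{TV}, Theorem~\ref{thm1} is reduced to group schemes of height one by Merkurjev's inequality for the essential dimension at $p$ of a subgroup (\cite[Corollary~4.3]{Me}). The order of such a group scheme is then compared with the degree of a Frobenius morphism. We need neither step: counting differentials shows that a reduced torsor under $G$ itself already requires enough parameters. From \cite{TV} we keep the idea of following a property of the total space through a separable extension and a descent. The count is an elementary relative of the bounds of Schr\"oer (\cite{Sch}) and Maddock (\cite{Ma}) on embedding dimensions of geometric generic fibers. For actions on curves, the corresponding bound on the Lie algebra is used in \cite[\S 3]{Fa}.

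Theorem~\ref{thm2} is due to Ledet when $G$ is constant (\cite{Le}). The proof in \cite{TV} lifts torsors along quotients of $G$. It uses the classification of banded gerbes, the vanishing of $\mathrm{H}^{2}$ for twisted forms of commutative unipotent group schemes, and two successive inductions. T\^an's variant for smooth groups (\cite[\S\S 2--3]{Tan}) uses twisting and a lifting theorem in Galois cohomology. We filter the ambient group of triangular matrices instead. Lifting is then needed only at the steps where the image of $G$ does \emph{not} grow, and there the obstruction is a torsor under $\ga$ or $\gm$ over a field. What remains is one induction, with no gerbes, $\mathrm{H}^{2}$ or twisted forms.

Spending one parameter on each layer of $G$ is the strategy of \cite{Le} and \cite{TV}. Describing torsors by points of a homogeneous space is classical (\cite[I \S 5.4]{Se}). So is studying a homogeneous space by induction on a split solvable group: see Rosenlicht (\cite{Ro}) and, closest to our setting, Ekedahl (\cite[Proposition~3.8]{Ek}), who applies it to classifying stacks of unipotent group schemes. Our contribution is to combine these so that the lifting problem of \cite{TV} never arises. We do not reprove the statement on general extensions in \cite[Lemma~3.4]{TV}, which is not needed here.

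Besides faithfully flat descent and the existence of faithful representations of affine group schemes, the two proofs use the following standard facts.

\begin{enumerate}[\upshape (A)]
\item If $H$ is a subgroup scheme of $G$, the fppf quotient $G/H$ is a scheme of finite type over $k$, and $G \to G/H$ is an $H$-torsor (\cite[VI$_{\mathrm{A}}$, 3.2]{SGA3}).

\item In characteristic $0$ every group scheme is smooth (Cartier, \cite[II \S 6, 1.1]{DG}). In characteristic $p > 0$, the quotient of $G$ by the kernel of a sufficiently high iterate of Frobenius is smooth, and this kernel is finite (\cite[VII$_{\mathrm{A}}$, 8.3]{SGA3}).

\item If $R$ is a finitely generated field extension of a perfect field $k$, then $\dim_{R} \Omega_{R/k} = \trdeg_{k} R$ (\cite[I 4.8A and II 8.6A]{Ha}).

\item (Hilbert's Theorem~90.) Torsors under $\ga$ or $\gm$ over a field are trivial (\cite[III 3.7 and 4.9]{Mi}).
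\end{enumerate}

Theorem~\ref{thm1} is proved in Section~2 and Theorem~\ref{thm2} in Section~3; the two sections are independent. Section~4 contains a corollary and two examples.

\section{The proof of Theorem~\ref{thm1}}

We first prove the inequality for reduced torsors, and then produce one.

\begin{lemma}\label{lem:count}
Suppose that $k$ is perfect. If there is a reduced $G$-torsor $Q$ over a finitely generated extension $L$ of $k$, then
\[
\dim_{k} \lie G \leq \trdeg_{k} L + \dim G.
\]
\end{lemma}

\begin{proof}
By translation, $\Omega_{G/k}$ is free of rank $\dim_{k} \lie G$. Over an algebraic closure of $L$, the torsor $Q$ becomes isomorphic to $G$. Hence $Q$ is of finite type over $L$, it has dimension $\dim G$, and $\Omega_{Q/L}$ is locally free of rank $\dim_{k} \lie G$.

Let $R$ be the local ring at a generic point of $Q$, or of an affine \'etale chart if $Q$ is given as an algebraic space. Since $Q$ is reduced, $R$ is a field. It is finitely generated over $L$, of transcendence degree at most $\dim G$. The surjection $\Omega_{R/k} \to \Omega_{R/L}$ and (C) give
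\[
\dim_{k} \lie G = \dim_{R} \Omega_{R/L} \leq \dim_{R} \Omega_{R/k} = \trdeg_{k} R \leq \trdeg_{k} L + \dim G. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reduced}
There is a reduced $G$-torsor over some finitely generated extension of~$k$.
\end{lemma}

\begin{proof}
Choose an affine subgroup scheme $H \subseteq G$ with $G/H$ smooth: take $H = G$ if $G$ is affine, and use (B) otherwise. Embed $H$ in some $\GL_{m}$, and then diagonally in $\GL_{m} \times G$. Consider the projections
\[
\GL_{m}/H \longleftarrow E = (\GL_{m} \times G)/H \longrightarrow G/H.
\]
Pulled back to $\GL_{m}$ and to $G$ respectively, they become the two projections of $\GL_{m} \times G$. So the first is a $G$-torsor and the second is a $\GL_{m}$-torsor. (The groups act by left translation, which inversion turns into a right action.) The second projection shows that $E$ is smooth over $k$.

The scheme $\GL_{m}/H$ is integral, because $\GL_{m}$ is faithfully flat over it. The generic fiber of the first projection is the torsor we want, since its local rings are local rings of $E$.
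\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
If $p = 0$, the right-hand side vanishes by (B). Let $p > 0$, and let $\bar{k}$ be an algebraic closure of $k$. By Lemma~\ref{lem:reduced} there is a reduced $G$-torsor $P$ over a finitely generated extension $K$ of $\bar{k}$.

Let $K'/K$ be finite of degree prime to $p$. It is separable, so $P_{K'}$ is \'etale over $P$, hence reduced. Suppose that $P_{K'}$ descends to a field $L$ with $k \subseteq L \subseteq K'$. Then it also descends to a torsor $Q$ over the compositum $L\bar{k}$. This field is finitely generated over $\bar{k}$ because it lies in $K'$, and $Q$ is reduced because $P_{K'} \to Q$ is faithfully flat. Lemma~\ref{lem:count}, applied over $\bar{k}$, gives
\[
\trdeg_{k} L = \trdeg_{\bar{k}} L\bar{k} \geq \dim_{k} \lie G - \dim G. \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm2}}

By a \emph{tower} we mean a sequence of affine group schemes $B_{0} = 1, B_{1}, \dots, B_{d}$ together with exact sequences
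\[
1 \longrightarrow A_{i} \longrightarrow B_{i} \longrightarrow B_{i-1} \longrightarrow 1,
\qquad A_{i} \simeq \ga \text{ or } \gm.
\]
Let $K$ be an extension of $k$. By (D) and the exact sequence of pointed sets
\[
B_{i}(K) \to B_{i-1}(K) \to \mathrm{H}^{1}(K,A_{i}) \to \mathrm{H}^{1}(K,B_{i}) \to \mathrm{H}^{1}(K,B_{i-1}),
\]
each map $B_{i}(K) \to B_{i-1}(K)$ is surjective, and each $B_{i}$-torsor over $K$ is trivial.

The first lemma is standard; we include the proof for completeness.

\begin{lemma}\label{lem:tower}
Every trigonalizable group scheme $G$ embeds in the last term of a tower.
\end{lemma}

\begin{proof}
Let $U \subseteq G$ be normal and unipotent, with $G/U$ diagonalizable. If $V$ is a nonzero representation of $G$, then $V^{U}$ is a nonzero representation of $G/U$, so it contains a stable line. By induction, a faithful finite-dimensional representation has a stable complete flag. Thus $G$ embeds in the group scheme of units of the algebra $T$ of upper triangular $m \times m$ matrices, for some $m$.

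List the $d = m(m+1)/2$ entries in order of nondecreasing distance from the diagonal. The matrices whose first $i$ entries vanish form a two-sided ideal $I_{i}$ of $T$. Let $B_{i}$ be the group scheme of units of $T/I_{i}$. For $i \leq m$ we have $B_{i} = \gm^{i}$. For $i > m$ the ideal $I_{i-1}/I_{i}$ is one-dimensional of square zero, so $B_{i} \to B_{i-1}$ is surjective with kernel $\ga$. Finally $I_{d} = 0$, so $G \subseteq B_{d}$.
\end{proof}

Fix a tower and a finite subgroup scheme $G \subseteq B_{d}$. Let $G_{i}$ be the image of $G$ in $B_{i}$, and write $|G_{i}|$ for its order. Set
\[
X_{i} = B_{i}/G_{i}, \qquad r_{i} = \#\{\, j : 1 \leq j \leq i,\ |G_{j}| > |G_{j-1}| \,\}.
\]
The group $B_{i}$ acts on $X_{i}$ by left translation. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Let $K$ be an extension of $k$. Every $B_{i}(K)$-orbit in $X_{i}(K)$ meets $X_{i}(L)$ for some intermediate field $L$ with $\trdeg_{k} L \leq r_{i}$.
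\end{lemma}

\begin{proof}
We use induction on $i$, starting from $X_{0} = \spec k$. For $i > 0$ there is a commutative square
\[
\xymatrix{
B_{i} \ar[r]\ar[d] & B_{i-1} \ar[d]\\
X_{i} \ar[r]^-{f} & X_{i-1}.
}
\]
Take $x \in X_{i}(K)$. Since $B_{i}(K) \to B_{i-1}(K)$ is surjective, the induction hypothesis lets us move $x$ within its orbit so that $y = f(x)$ lies in $X_{i-1}(L)$, with $\trdeg_{k} L \leq r_{i-1}$. The fiber $Y$ of $f$ over $y$ is a scheme of finite type over $L$, and $x \in Y(K)$.

\smallskip
\emph{Suppose that $|G_{i}| > |G_{i-1}|$.} The composite $B_{i} \to B_{i-1} \to X_{i-1}$ is an $A_{i}$-torsor followed by a finite morphism, so its fiber over $y$ has dimension $1$. That fiber surjects onto $Y$, whence $\dim Y \leq 1$. Let $L' \subseteq K$ be the residue field of $Y$ at the image of $x$. Then $x \in X_{i}(L')$, and
\[
\trdeg_{k} L' \leq \trdeg_{k} L + 1 \leq r_{i-1} + 1 = r_{i}.
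\]

\smallskip
\emph{Suppose that $|G_{i}| = |G_{i-1}|$.} Then $G_{i} \to G_{i-1}$ is an isomorphism. The map
\[
B_{i} \longrightarrow X_{i} \times_{X_{i-1}} B_{i-1}
\]
is therefore a morphism of $G_{i}$-torsors over $X_{i}$, hence an isomorphism. Now $A_{i}$ acts on $X_{i}$ by left translation, $f$ is invariant, and the isomorphism above is $A_{i}$-equivariant. So the pullback of $f$ along the fppf cover $B_{i-1} \to X_{i-1}$ is the $A_{i}$-torsor $B_{i} \to B_{i-1}$. It follows that $f$ is an $A_{i}$-torsor, and so is $Y \to \spec L$. By (D) there is a point $x_{0} \in Y(L)$. Since $A_{i}(K)$ is transitive on $Y(K)$, this point lies in the orbit of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lem:tower}, we can embed $G$ in the last term $B = B_{d}$ of a tower. Put $X = B/G$. For $x \in X(K)$, let $P_{x}$ be the fiber of $B \to X$ over $x$; it is a $G$-torsor over $K$.

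Every $G$-torsor $P$ over $K$ has this form. Indeed, the induced $B$-torsor $P \times^{G} B$ is trivial, which gives a $G$-equivariant morphism $P \to B$. Dividing by $G$, we obtain a point $x \in X(K)$ and a morphism of torsors $P \to P_{x}$, necessarily an isomorphism.

Left translation by $b \in B(K)$ is an isomorphism of $G$-torsors $P_{x} \simeq P_{bx}$. By Lemma~\ref{lem:main} we may therefore assume that $x \in X(L)$, with $\trdeg_{k} L \leq r_{d}$. Then $P$ descends to $L$. This proves
\begin{equation}\label{eq:jumps}
\ed_{k} G \leq r_{d}.
\end{equation}
Each of the integers $1 = |G_{0}|, |G_{1}|, \dots, |G_{d}| = p^{n}$ divides the next, so $r_{d} \leq n$.
\end{proof}

\section{The two bounds for some group schemes}

The bounds agree for trigonalizable group schemes of height at most one, that is, those killed by Frobenius. The first assertion below is \cite[Corollary~4.5]{TV}; the second describes torsors that attain the maximum.

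\begin{corollary}
Let $G$ be trigonalizable of height at most one, in characteristic $p > 0$, and put $n = \dim_{k} \lie G$. Then $\ed_{k} G = \ed_{k}(G;p) = n$. If $k$ is perfect, then $\ed_{k} P = n$ for every reduced $G$-torsor $P$ over a finitely generated extension of $k$.
\end{corollary}

\begin{proof}
The order of $G$ is $p^{n}$ (\cite[II \S 7, no.~4]{DG}), so the first assertion follows from the two theorems. For the second, any torsor to which $P$ descends is reduced, and Lemma~\ref{lem:count} applies to it.
\end{proof}

Both cases of Lemma~\ref{lem:main} can be seen in coordinates in the following example.

\begin{example}
Let $p > 2$. Let $B_{3}$ be the group of unitriangular $3 \times 3$ matrices, written as triples with product
\[
(x,y,z)(x',y',z') = (x+x',\ y+y',\ z+z'+xy').
\]
Forgetting $z$, then $y$, then $x$ gives a tower. Embed the Frobenius kernel $\aalpha_{p}$ of $\ga$ in $B_{3}$ by $t \mapsto (t,t,t^{2}/2)$. The quotient $X_{3}$ is an affine space with coordinates
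\[
u = x^{p}, \qquad v = y - x, \qquad w = z - x^{2}/2.
\]
The image of $\aalpha_{p}$ grows only at the first step, which costs the parameter $u$. The other two steps cost nothing, because left translation by $(0,-v,-w)$ takes the point of $X_{3}$ with coordinates $(u,v,w)$ to $(u,0,0)$. We are left with the familiar torsor $x^{p} = u$, which descends to $k(u)$.
\end{example}

\begin{example}
Neither theorem is an equality in general. For $\mmu_{p^{n}} \subseteq \gm$ with $n \geq 1$, inequality \eqref{eq:jumps} and Theorem~\ref{thm1} give essential dimension $1$, while Theorem~\ref{thm2} gives only the bound $n$. On the other side, the $p$-torsion of a supersingular elliptic curve has order $p^{2}$ and a one-dimensional Lie algebra, and Fakhruddin has shown that its essential dimension is $2$ (\cite[\S 4.2]{Fa}).
\end{example}

\end{document}
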